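\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Vs}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ed}{\,\mathrm d}
\newcommand{\rate}{\mathfrak r}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Optimal accuracy in time for the porous medium equation]{Discretizing the porous medium equation with optimal accuracy in time, across free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a one-step scheme for the porous medium equation with exponent $m>1$. The scheme is uniquely solvable, preserves mass and nonnegativity, and dissipates the $H^{-1}$ gradient flow energy, for every time step and on every two-point flux mesh. We prove that its error in time after $N$ graded steps is $O(N^{-2})$ if $m<2$, $O(N^{-2}\sqrt{\log N})$ if $m=2$, and $O(N^{-m/(m-1)})$ if $m>2$. The initial datum is only assumed to be nonnegative with finite energy. Nothing is assumed about the solution or its free boundary, and the constant is independent of the dimension, the domain and the mesh. All three rates are optimal, and for $m>2$ no method of higher formal order can do better. The same bounds hold for the Gauss, Radau IIA and Lobatto IIIC methods of order at least two. The proof rests on a sharp estimate, beyond the first derivative, for the time regularity of $u^{(m+1)/2}$.
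\end{abstract}

\maketitle

\section{Introduction}

\subsection{Porous medium equation and gradient flows}
Degenerate diffusion arises in flows through porous media, in population dynamics and in models of tissue growth \cite{Vaz07}. Its basic example is
\begin{equation}\label{eq:PME}
\p_t\rho+\operatorname{div}F=0,\qquad F=-\pi\nabla\Big(\frac\rho\pi\Big)^m,\qquad F\cdot n_{\p\Omega}=0 ,
\end{equation}
posed in a bounded connected Lipschitz domain $\Omega\subset\R^d$, with a positive weight $\pi$ such that $\pi,1/\pi\in L^\infty(\Omega)$. For $m=1$ this is the Fokker--Planck equation with Gibbs measure $\pi$. We take $m>1$, so that $\pi\equiv1$ gives the porous medium equation. Throughout the paper
\[
u=\frac\rho\pi,\qquad v=u^m,\qquad w=u^{\frac{m+1}2},\qquad k=\frac1{m-1},\qquad \mathrm d\mu=\pi\ed x .
\]
Equation \eqref{eq:PME} is a gradient flow in two ways. The energies
\[
\E(u)=\frac1{m-1}\int u^m\ed\mu\qquad\text{and}\qquad\Phi(u)=\frac1{m+1}\int|u|^{m+1}\ed\mu
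\]
drive it in the Wasserstein metric \cite{Otto01} and in the $H^{-1}$ metric \cite{Bre71}, respectively.

The backward Euler and JKO schemes respect these structures, but they are first order accurate. Among linear methods, unconditional positivity is incompatible with higher order \cite{BC78}. For $m=1$, Canc\`es, Monsaingeon and Natale \cite{CMN24} overcame this obstruction with a nonlinear midpoint rule, combined with square-root approximation (SQRA) finite volumes. They proved positivity, energy dissipation and convergence, and they observed second order accuracy numerically, including for data that vanish on part of the boundary. They left open the extension to nonlinear degenerate equations.

For such equations it is not clear that a second order scheme gains anything. Near a front that reaches $x$ at time $s(x)$, the solution behaves like $(t-s(x))_+^k$. Fronts may also wait, collide and focus, in which case even the pressure $u^{m-1}$ can fail to be Lipschitz \cite{AG93}. The smoothness of free boundaries is still under study \cite{LWZ26}. As far as we know, the available results on time discretization are of three kinds.
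\begin{enumerate}
\item \emph{First order, for general solutions.} This is known for backward Euler in $H^{-1}$ \cite{Rul96,NSV00} and for the JKO scheme in the Wasserstein distance \cite{AGS08}.
\item \emph{Convergence of higher order schemes, without a higher rate.} See \cite{ET10} for Runge--Kutta methods, \cite{ACM17} for BDF2 finite volumes, and \cite{MP19,GNT24} for variational BDF2 schemes.
\item \emph{Higher rates, under assumptions of smoothness or nondegeneracy.} See \cite{HO08,KLL18} for Runge--Kutta methods, \cite{DCLWY} for a Lagrangian scheme, and \cite{CJ25} for accelerated JKO schemes.
\end{enumerate}
Higher order methods that dissipate entropy or preserve positivity are considered in \cite{JS17,IRS26}. We are not aware of any error bound of order larger than one that holds for general solutions of \eqref{eq:PME}.

\subsection{Contribution and organization of the paper}
We determine the optimal rate for every $m>1$, and we attain it with a structure-preserving scheme. For $0<\delta\le1$ set
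\begin{equation}\label{eq:rate}
\rate(\delta)\coloneqq
\begin{cases}
\delta^2&\text{if }1<m<2,\\
\delta^2\sqrt{\log(e/\delta)}&\text{if }m=2,\\
\delta^{m/(m-1)}&\text{if }m>2 .
\end{cases}
\end{equation}
The scheme consists of a two-stage Lobatto IIIC step followed by a projection. It is uniquely solvable, conserves mass, keeps the density nonnegative, and decreases $\Phi$, with no restriction on the step. Our main result, Theorem~\ref{thm:main}, states that $N$ graded steps on $[0,T]$ give
\begin{equation}\label{eq:intro}
\max_n\|u^n-u(t_n)\|_{-1}+\|w_N-w\|_{L^2(0,T;L^2(\mu))}\le C\sqrt{T\,\Phi(u_0)}\;\rate(1/N)
\end{equation}
for every nonnegative $u_0$ of finite energy. Here $\|\cdot\|_{-1}$ is the $H^{-1}$ norm and $w_N$ is the piecewise affine output of the scheme. The constant $C$ depends only on $m$. The bound holds for \eqref{eq:PME}, and with the same constant for its finite volume discretization on any admissible mesh, where $u$ is then the semi-discrete solution. In particular no CFL condition is needed. The Barenblatt solution shows that \eqref{eq:intro} is sharp for each $m$, including the logarithm. For $m>2$, no piecewise polynomial approximation of any fixed degree does better (Proposition~\ref{prop:lower}).

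The main difficulty is that the known general estimates do not provide enough regularity. The energy method gives one time derivative of $w$ in $L^2$, and \cite{AB79,BCr81} give one time derivative of $u$ in $L^1$. The Sobolev estimates of \cite{GST20}, which allow a forcing term, are of order less than one in time. In Theorem~\ref{thm:reg} we show that $w$ has $\min\{2,\frac m{m-1}\}$ time derivatives in $L^2$, in a Besov sense and with a logarithmic loss at $m=2$.

The idea is the following. The relation between $u$ and $v$ given by the equation is linear, so that $\int\la\p_t^2u,\p_t^2v\ra\ed t$ reduces to boundary terms in time. On the other hand, at a fixed point $x$ and up to boundary terms,
\[
\int\p_t^2u\,\p_t^2v\ed t=m\int u^{m-1}|\p_t^2u|^2\ed t+\frac{m(m-1)(2-m)}3\int u^{m-3}|\p_tu|^4\ed t .
\]
For $m<2$ both terms on the right are nonnegative. This is the computation behind the $L^p$-dissipativity of $-\mathrm d^4/\mathrm dt^4$ on nonnegative functions, due to Langer and Maz'ya \cite{LM99}. For $m>2$ the sign is lost. We then replace $\p_t^2$ by a nonlocal operator of lower order, and we recover positivity from the monotonicity of $t^ku$ in time \cite{AB79,BCr81}. The argument compares $u$ with a travelling front, in the spirit of the nonlinear ground state representations of Frank and Seiringer \cite{FS08}.

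The other tools are classical. We use algebraic stability \cite{BB79,Cro79}, we measure errors through $w$ as in the quasi-norm analysis of \cite{EL08}, and our projection is a partial balayage \cite{GS94}. The structural requirements and the SQRA weights are taken from \cite{CMN24}. The time stepping is different from theirs, and the energy it dissipates is $\Phi$ rather than $\E$; see however Remark~\ref{rem:wass}.

Section~\ref{sec:scheme} defines the scheme and Section~\ref{sec:structure} proves its structural properties. The regularity estimate is established in Section~\ref{sec:reg} and the error bounds in Section~\ref{sec:conv}. Section~\ref{sec:opt} shows that they are optimal. An approximation argument is deferred to Appendix~\ref{app}.

\section{A space-time discretization for the porous medium equation}\label{sec:scheme}

\subsection{Continuous and finite volume settings}
We treat two situations together. Each consists of a finite measure space $(X,\mu)$ and a symmetric form $\A$ with domain $\Vs\subset L^2(\mu)$.

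\smallskip\noindent\textbf{(C)} $X=\Omega$, $\mathrm d\mu=\pi\ed x$, $\Vs=H^1(\Omega)$ and $\A(\chi,\chi')=\int_\Omega\pi\nabla\chi\cdot\nabla\chi'$.

\smallskip\noindent\textbf{(D)} $X$ is the set of cells of an admissible mesh of a polyhedral domain \cite{EGH00}. Given weights $\pi_K>0$, we set $\mu(\{K\})=|K|\pi_K$, $\Vs=\R^X$ and
\[
\A(\chi,\chi')=\sum_{\sigma=K|K'}\frac{|\sigma|}{d_\sigma}\sqrt{\pi_K\pi_{K'}}\,(\chi_K-\chi_{K'})(\chi'_K-\chi'_{K'}).
\]
The sum runs over the interior facets, and $d_\sigma$ is the distance between the two cell centers. No regularity of the mesh is required.

\smallskip
We only use the following properties. The form $\A$ is closed and nonnegative, vanishes on constants, and satisfies a Poincar\'e inequality, whose constant plays no role. Moreover
\begin{equation}\label{eq:markov}
\A(\chi_+,\chi_-)\le0\qquad\forall\,\chi\in\Vs .
\end{equation}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the product and norm of $L^2(\mu)$, and $\A(\chi)=\A(\chi,\chi)$. Define $L:\Vs\to\Vs'$ by $\la L\chi,\chi'\ra=-\A(\chi,\chi')$. Its range is the set of $z\in\Vs'$ with $\la z,1\ra=0$. This is a Hilbert space for the product determined by
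\begin{equation}\label{eq:Hm1}
(L\chi,z)_{-1}=-\la z,\chi\ra .
\end{equation}
Signed powers are denoted by $z^{[\gamma]}=\operatorname{sign}(z)|z|^\gamma$.

We fix $u_0\in L^{m+1}(\mu)$ with $u_0\ge0$ and $M\coloneqq\int u_0\ed\mu>0$. By the theory of gradient flows in $H^{-1}$ \cite{Bre71,Vaz07}, the problem
\begin{equation}\label{eq:abs}
\p_tu=Lv,\qquad v=u^m,\qquad u(0)=u_0
\end{equation}
has a unique solution $u\ge0$ with $u\in L^\infty(0,\infty;L^{m+1}(\mu))\cap C([0,\infty);\Vs')$ and $v\in L^2_{\rm loc}([0,\infty);\Vs)$. It has mass $M$ and satisfies $\Phi(u(t))\le\Phi(u_0)$. In case (C), \eqref{eq:abs} is \eqref{eq:PME}. In case (D), it is the finite volume semi-discretization of \eqref{eq:PME}, whose fluxes reduce to those of \cite{CMN24} when $m=1$.

\subsection{Numerical scheme}
Let $0=t_0<\dots<t_N=T$, $I_n=[t_n,t_{n+1}]$ and $\tau_n=t_{n+1}-t_n$. Start from $u^0=u_0$. Given $u^n$, we look for $v_1,v_2\in\Vs$ such that the stages $Y_i=v_i^{[1/m]}$ satisfy
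\begin{equation}\label{eq:stages}
Y_1=u^n+\frac{\tau_n}2L(v_1-v_2),\qquad Y_2=u^n+\frac{\tau_n}2L(v_1+v_2).
\end{equation}
We write $Y_i^n$ when the step matters. The stages may change sign, and we set
\begin{equation}\label{eq:proj}
u^{n+1}=\Pi Y_2 .
\end{equation}
Here, for $z\in L^2(\mu)$ of mass $M$, $\Pi z$ is the point closest to $z$ for $\|\cdot\|_{-1}$ in
\[
\mathcal P_M\coloneqq\Big\{\zeta\in L^2(\mu)\;;\ \zeta\ge0,\ \int\zeta\ed\mu=M\Big\}.
\]
In case (D), \eqref{eq:proj} is a linear complementarity problem, which only has to be solved when $Y_2$ takes negative values. Finally, $w_N$ is the function that is affine in time on each $I_n$, with values $(Y_1^n)^{[\frac{m+1}2]}$ and $(Y_2^n)^{[\frac{m+1}2]}$ at the left and right endpoints.

\section{Discrete well-posedness and dissipative structure}\label{sec:structure}

\subsection{Existence and uniqueness of solutions}
We start with the projection.

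\begin{lemma}\label{lem:proj}
Let $z\in L^2(\mu)$ have mass $M$. Then $\Pi z$ is well defined, $0\le\Pi z\le z_+$, and
\begin{equation}\label{eq:nonexp}
\|\Pi z-\zeta\|_{-1}\le\|z-\zeta\|_{-1}\qquad\forall\,\zeta\in\mathcal P_M .
\end{equation}
\end{lemma}

\begin{proof}
If $z\ge0$ there is nothing to prove, so assume $\int z_+\ed\mu>M$. The set $\mathcal K=\{\zeta\in\mathcal P_M\,;\,\zeta\le z_+\}$ is nonempty, convex and weakly compact in $L^2(\mu)$. Let $\bar z$ minimize $\|\cdot-z\|_{-1}$ on $\mathcal K$, and let $\varphi\in\Vs$ solve $-L\varphi=\bar z-z$. Then $\bar z$ minimizes $\la\varphi,\cdot\ra$ on $\mathcal K$. By the bathtub principle we can add a constant to $\varphi$ so that $\bar z=z_+$ on $\{\varphi<0\}$ and $\bar z=0$ on $\{\varphi>0\}$. Using \eqref{eq:markov},
\[
0\le\la z_-,\varphi_-\ra=\la\bar z-z,\varphi_-\ra=\A(\varphi,\varphi_-)\le-\A(\varphi_-).
\]
Thus $\varphi_-$ is constant. This constant is zero, since otherwise $\bar z=z_+$ would have the wrong mass. Hence $\varphi\ge0$ and $\varphi\bar z=0$, and for all $\zeta\in\mathcal P_M$
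\[
(\bar z-z,\zeta-\bar z)_{-1}=\la\varphi,\zeta\ra\ge0 .
\]
This variational inequality shows that $\bar z$ is the unique closest point in $\mathcal P_M$, and it implies \eqref{eq:nonexp}.
\end{proof}

\begin{proposition}\label{prop:exist}
For any $\tau_n>0$ and $u^n\in\mathcal P_M\cap L^{m+1}(\mu)$, the system \eqref{eq:stages}--\eqref{eq:proj} has a unique solution, and $u^{n+1}\in\mathcal P_M\cap L^{m+1}(\mu)$.
\end{proposition}

\begin{proof}
System \eqref{eq:stages} reads $\mathcal B(v_1,v_2)=(u^n,u^n)$, where $\mathcal B:\Vs^2\to(\Vs')^2$ is given by
\[
\la\mathcal B(v_1,v_2),(\chi_1,\chi_2)\ra=\sum_{i=1,2}\Big(\la v_i^{[1/m]},\chi_i\ra+\frac{\tau_n}2\A(v_i,\chi_i)\Big)+\frac{\tau_n}2\big(\A(v_1,\chi_2)-\A(v_2,\chi_1)\big).
\]
The last term is skew-symmetric. Hence $\mathcal B$ is continuous, strictly monotone and, by the Poincar\'e inequality, coercive. The Minty--Browder theorem gives a unique solution. The stages lie in $L^{2m}(\mu)\subset L^{m+1}(\mu)$, and testing with constants shows that they have mass $M$. Lemma~\ref{lem:proj} concludes the proof.
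\end{proof}

\subsection{Discrete energy dissipation inequality}
The next inequality only uses the convexity of $\Phi$. We refer to \cite{HL14} for a general study of energy decay for Runge--Kutta methods.

\begin{proposition}\label{prop:edi}
The solution of \eqref{eq:stages}--\eqref{eq:proj} satisfies
\begin{equation}\label{eq:edi}
\Phi(u^{n+1})+\frac{\tau_n}4\big[\A(v_1)+3\A(v_2)+\A(v_1-v_2)\big]\le\Phi(u^n).
\end{equation}
\end{proposition}

\begin{proof}
Since $Y_2-Y_1=\tau_nLv_2$, convexity gives
\begin{align*}
\Phi(Y_2)-\Phi(Y_1)&\le\la v_2,Y_2-Y_1\ra=-\tau_n\A(v_2),\\
\Phi(Y_1)-\Phi(u^n)&\le\la v_1,Y_1-u^n\ra=-\tfrac{\tau_n}2\A(v_1,v_1-v_2).
\end{align*}
Add the two lines and use $2\A(v_1,v_1-v_2)=\A(v_1)-\A(v_2)+\A(v_1-v_2)$. Finally $\Phi(u^{n+1})\le\Phi(Y_2)$, because $0\le u^{n+1}\le(Y_2)_+$.
\end{proof}

\section{Regularity in time beyond one derivative}\label{sec:reg}

In this section $C$ and $c$ denote positive constants that depend only on $m$. Our goal is the following estimate.

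\begin{theorem}\label{thm:reg}
Let $u$ solve \eqref{eq:abs}. Then $w\in H^1_{\rm loc}((0,\infty);L^2(\mu))$, and for all $0<\eps\le T$
\begin{multline}\label{eq:reg}
\eps\int_0^\eps\!\!\int_T^{4T}\|\p_tw(t+h)-\p_tw(t)\|^2\ed t\ed h+\int_T^{4T}\!\!\int_X\frac{\eps^4|\p_tw|^4}{w^2+\eps^2|\p_tw|^2}\ed\mu\ed t\\
\le C\,T\,\Phi(u_0)\,\rate(\eps/T)^2 ,
\end{multline}
where the fraction is understood to be zero wherever $\p_tw=0$.
\end{theorem}

The first term measures the Besov regularity of $w$. The second one limits how fast $w$ can leave the vacuum. The error analysis needs both.

We fix some parameters. Let $p=\min\{4,2k+2\}$, so that $\rate(\delta)^2=\delta^p$ for $m\ne2$. Choose $q\in(2,p)$ so close to $p$ that
\begin{equation}\label{eq:q}
\gamma\coloneqq\frac{2k(p-q)}{q-1}<1 .
\end{equation}
We use the two kernels
\[
\kappa^\sharp(h)=h^{1-q}(1+h)^{q-5},\qquad
\kappa^\flat(h)=\begin{cases}\kappa^\sharp(h)&\text{if }m<2,\\ h^{1-q}(1+h)^{q-p}&\text{if }m\ge2 .\end{cases}
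\]
Each is convex, being a product of positive, decreasing, convex functions. For each of them $h^{q-1}\kappa(h)$ is nonincreasing and at most $1$. Also $\kappa^\sharp(h)\le\kappa^\flat(h)\le h^{1-p}$.

\subsection{An inequality for increasing functions}
This subsection does not involve the equation. For a kernel $\kappa\ge0$ and functions $A,B$ on $\R$, set
\[
Q_\kappa(A,B)=\int_0^\infty\kappa(h)\int_\R\big(A'(\theta+h)-A'(\theta)\big)\big(B'(\theta+h)-B'(\theta)\big)\ed\theta\ed h .
\]
Let $\alpha=\min\{1,k\}$ and $\beta=m\alpha$. For $0<\xi<\zeta$ define
\[
G(\xi,\zeta)=\xi^{\alpha-1}\zeta^{\beta-1}+\xi^{\beta-1}\zeta^{\alpha-1},\qquad
\tilde G(\xi,\zeta)=G(\xi,\zeta)-2(\xi\zeta)^{\frac{\alpha+\beta}2-1}\ge0,
\]
and for $h>0$
\[
P(h)=\frac1h\int_{(1-h)_+}^1G(z,z+h)\ed z,\qquad\tilde P(h)=\frac1h\int_{(1-h)_+}^1\tilde G(z,z+h)\ed z .
\]
If $m\le2$ then $(\alpha,\beta)=(1,m)$, and if $m\ge2$ then $(\alpha,\beta)=(k,k+1)$. Integration gives
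\begin{equation}\label{eq:P}
P(h)=\frac{(1+h)^k-(1-h)_+^k}{kh}\ \ (m\ge2),\qquad
P(h)=\begin{cases}\frac1h\int_{1-h}^{1+h}z^{m-1}\ed z,&h\le1,\\[2pt] \frac1h\big(\frac1m+\int_h^{1+h}z^{m-1}\ed z\big),&h\ge1\end{cases}\ \ (m\le2).
\end{equation}
In particular $P$ is bounded. Moreover $0\le\tilde P\le P$, and $\tilde G(z,z+h)\le Ch^2$ for $\frac12\le z\le1$ and $h\le\frac12$. Hence
\begin{equation}\label{eq:Pbound}
|2-P(h)|+\tilde P(h)\le C\min\{h^2,1\}.
\end{equation}

\begin{lemma}\label{lem:jensen}
Let $U$ be bounded and continuous on $\R$, zero on $(-\infty,0]$, and $C^1$ on $(0,\infty)$ with $U'>0$ and $U'\in L^2$. Set
\[
V=U^m,\qquad W=\frac{2\sqrt m}{m+1}U^{\frac{m+1}2},\qquad R=\frac{U'}{\alpha U}.
\]
If $\kappa\ge0$ is convex and integrable on $(0,\infty)$, then
\begin{align}
Q_\kappa(U,V)&\ge\alpha\beta\int_0^\infty U^{m+1}R\int_0^\infty(2-P(h))\,\kappa(h/R)\ed h\ed\theta,\label{eq:J1}\\
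Q_\kappa(W,W)&\le Q_\kappa(U,V)+\alpha\beta\int_0^\infty U^{m+1}R\int_0^\infty\tilde P(h)\,\kappa(h/R)\ed h\ed\theta.\label{eq:J2}
\end{align}
\end{lemma}

\begin{proof}
Let $y=U^{1/\alpha}$, so that $U=y^\alpha$, $V=y^\beta$ and $R=y'/y$. Let $\vartheta:(0,y_\infty)\to(0,\infty)$ be the inverse of $y$, and put
\[
\mathcal C(G)=\iint_{0<\xi<\zeta<y_\infty}\kappa\big(\vartheta(\zeta)-\vartheta(\xi)\big)\,G(\xi,\zeta)\ed\xi\ed\zeta .
\]
We expand the products in $Q_\kappa$ and change variables in the cross terms. Since $U'V'=(W')^2=\alpha\beta\,U^{m+1}R^2$, we get
\begin{align*}
Q_\kappa(U,V)&=\alpha\beta\int_0^\infty U^{m+1}R\int_0^\infty2\kappa(h/R)\ed h\ed\theta-\alpha\beta\,\mathcal C(G),\\
Q_\kappa(W,W)&=Q_\kappa(U,V)+\alpha\beta\,\mathcal C(\tilde G).
\end{align*}
The difference $\vartheta(\zeta)-\vartheta(\xi)$ is the mean of $(\zeta-\xi)\vartheta'(\eta)$ over $\eta\in(\xi,\zeta)$. We apply Jensen's inequality to $\kappa$, drop the constraint $\zeta<y_\infty$, and substitute $\xi=\eta z$, $\zeta=\eta(z+h)$. As $G\ge0$ is homogeneous of degree $\alpha+\beta-2$, this gives
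\begin{align*}
\mathcal C(G)&\le\int_0^{y_\infty}\!\iint_{0<\xi<\eta<\zeta}\kappa\big((\zeta-\xi)\vartheta'(\eta)\big)\frac{G(\xi,\zeta)}{\zeta-\xi}\ed\xi\ed\zeta\ed\eta\\
&=\int_0^{y_\infty}\eta^{\alpha+\beta-1}\int_0^\infty P(h)\,\kappa\big(h\eta\vartheta'(\eta)\big)\ed h\ed\eta .
\end{align*}
For $\eta=y(\theta)$ we have $\eta\vartheta'(\eta)=1/R$ and $\eta^{\alpha+\beta-1}\ed\eta=U^{m+1}R\ed\theta$. This proves \eqref{eq:J1}. The same computation with $\tilde G$ proves \eqref{eq:J2}.
\end{proof}

Jensen's inequality is an equality when $y$ is affine, which for $m\ge2$ is the profile of a travelling front. For $m>2$ the function $2-P$ changes sign, and the next lemma depends on an exact cancellation at the exponent $p=2m/(m-1)$.

\begin{lemma}\label{lem:kernel}
For all $s>0$,
\[
s\int_0^\infty(2-P(h))\,\kappa^\flat(h/s)\ed h\ge c\min\{s^4,s^q\},\qquad
s\int_0^\infty\tilde P(h)\,\kappa^\sharp(h/s)\ed h\le C\min\{s^4,s^q\}.
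\]
\end{lemma}

\begin{proof}
By \eqref{eq:Pbound}, the second expression is at most $Cs^4\int_0^\infty h^2\kappa^\sharp(h)\ed h$, and also at most $Cs^q\int_0^\infty\min\{h^2,1\}h^{1-q}\ed h$. Both integrals are finite because $2<q<4$.

For the first inequality let $h_1=\min\{1,s\}$, so that $\min\{s^4,s^q\}=s^qh_1^{4-q}$.

\emph{Case $m<2$.} By \eqref{eq:P} and the strict concavity of $z^{m-1}$, we have $2-P(h)\ge ch^2$ on $(0,1]$. On $[1,\infty)$ the function $hP(h)$ is the restriction of a concave function that is positive at $0$, so $P$ decreases there. Thus $2-P>0$ everywhere. On $(0,h_1)$ we have $\kappa^\flat(h/s)\ge c(h/s)^{1-q}$, and integrating over this interval gives the claim.

\emph{Case $m=2$.} Here $2-P(h)=(1-1/h)_+$. Integrating over $[2,3]$ gives the lower bound $\frac s2\kappa^\flat(3/s)=cs^q(1+3/s)^{q-4}$, which suffices.

\emph{Case $m>2$.} Now $0<k<1$ and $p=2k+2$. We claim that
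\begin{equation}\label{eq:cancel}
\int_0^\infty(2-P(h))\,h^{1-p}\ed h=0 .
\end{equation}
Indeed, the substitution $z=1/h$ gives, for $0<\delta<1$,
\begin{align*}
k\int_\delta^\infty P(h)h^{1-p}\ed h&=\int_0^{1/\delta}\big(z(z+1)\big)^k\ed z-\int_1^{1/\delta}\big(z(z-1)\big)^k\ed z\\
&=\int_{-1/2}^{1/2}\Big((\delta^{-1}+z)^2-\tfrac14\Big)^k\ed z=\delta^{-2k}+O(\delta^{2-2k}).
\end{align*}
Since $k\int_\delta^\infty2h^{1-p}\ed h=\delta^{-2k}$, letting $\delta\to0$ proves \eqref{eq:cancel}.

On $(0,1]$ we have $P(h)=\frac1h\int_{1-h}^{1+h}z^{k-1}\ed z\ge2+ch^2$, by strict convexity. On $[1,\infty)$, $P$ decreases to $0$. Hence $P-2$ changes sign exactly once, at some $h_0>1$. Write $\kappa^\flat(h)=h^{1-p}\chi(h)$ with the increasing function $\chi(h)=(h/(1+h))^{p-q}$. By \eqref{eq:cancel},
\[
s\int_0^\infty(2-P(h))\kappa^\flat(h/s)\ed h=s^p\int_0^\infty(P(h)-2)\,h^{1-p}\big[\chi(h_0/s)-\chi(h/s)\big]\ed h ,
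\]
and the integrand on the right is nonnegative. For $h\le h_1/2$ the bracket is at least
\[
\chi(h_1/s)-\chi(h_1/(2s))\ge c\,(h_1/s)^{p-q},
\]
because $h_1/s\le1$. Integrating over $(0,h_1/2)$ gives the lower bound $cs^ph_1^{4-p}(h_1/s)^{p-q}=cs^qh_1^{4-q}$.
\end{proof}

\subsection{An upper bound from the equation}\label{ssec:upper}
We work with approximate solutions that are smooth in time. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:approx}
There are bounded, self-adjoint, nonpositive operators $L_j$ on $L^2(\mu)$, also bounded on $L^\infty(\mu)$, and functions $u^j\in C^\infty([0,\infty);L^\infty(\mu))$ with the following properties.
\begin{enumerate}
\item $\p_tu^j=L_j(u^j)^m$.
\item On bounded time intervals, $u^j$ and $ku^j+t\p_tu^j$ are bounded below by positive constants, which may depend on $j$.
\item $\Phi(u^j(0))\to\Phi(u_0)$, and $u^j\to u$ in $L^{m+1}((0,T)\times X)$ for every $T$.
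\end{enumerate}
\end{lemma}

Until the last step of the proof of Theorem~\ref{thm:reg}, $u$ denotes one of the $u^j$, restricted to $t\in[0,1]$, and $\Phi_0=\Phi(u^j(0))$. We choose a representative that is $C^3$ in time for almost every $x$. The constants $C$ and $c$ do not depend on $j$.

The function $D=-\la v,L_jv\ra\ge0$ satisfies $\frac{\mathrm d}{\mathrm dt}\Phi(u)=-D$ and $D'=-2\la\p_tu,\p_tv\ra$. Therefore
\begin{equation}\label{eq:first}
\Phi(u(t))\le\Phi_0,\qquad\frac{4m}{(m+1)^2}\int_0^1t\,\|\p_tw\|^2\ed t=\int_0^1t\,\la\p_tu,\p_tv\ra\ed t\le\frac12\Phi_0 .
\end{equation}
Set
\[
f=ku+t\p_tu>0,\qquad g=(k+1)v+t\p_tv=mu^{m-1}f>0,\qquad\text{so that}\qquad\p_tf=L_jg .
\]

We localize in time by a change of variable, which preserves monotonicity whereas a cutoff would not. Let
\[
\nu=\frac{2k}{q-1},\qquad\theta(t)=\frac{t^\nu}{1-t^\nu}\qquad(0<t<1).
\]
For fixed $x$, define $U(\theta(t))=t^ku(t,x)$, and $U=0$ on $(-\infty,0]$. Let $V,W,R$ be as in Lemma~\ref{lem:jensen}. Primes denote derivatives in $\theta$. Since $mk=k+1$,
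\begin{equation}\label{eq:psi}
U'=\psi f,\qquad V'=\psi\,tg,\qquad\psi=\frac{t^{k-1}}{\mathrm d\theta/\mathrm dt}=\frac1\nu\,\theta^{\frac{q-3}2}(1+\theta)^{-\frac{q+1}2}.
\end{equation}
We extend $\psi$ by zero for $\theta\le0$. As $q>2$ we have $\psi\in L^2(\R)$, so $U$ satisfies the assumptions of Lemma~\ref{lem:jensen}. Moreover, up to constants depending on $j$, $U\lesssim\min\{\theta^{(q-1)/2},1\}$ and $R\lesssim\theta^{-1}(1+\theta)^{-1}$. Since $m>1$, it follows that
\begin{equation}\label{eq:finite}
\int_X\int_0^\infty U^{m+1}R^q\ed\theta\ed\mu<\infty .
\end{equation}

For $\kappa\in\{\kappa^\flat,\kappa^\sharp\}$ and $0<\eps\le1$, let $\kappa_\eps=\kappa(\cdot/\eps)$. Let $\kappa_{\eps,\delta}$ be obtained by replacing $\kappa_\eps$ on $(0,\delta)$ with its tangent at $\delta$. These kernels are convex and integrable, and they increase to $\kappa_\eps$ as $\delta\downarrow0$.

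\begin{proposition}\label{prop:upper}
For $\kappa\in\{\kappa^\flat,\kappa^\sharp\}$ and $0<\eps\le1$,
\[
\limsup_{\delta\to0}\ \eps\int_XQ_{\kappa_{\eps,\delta}}(U,V)\ed\mu\le C\,\rate(\eps)^2\,\Phi_0 .
\]
\end{proposition}

\begin{proof}
For real numbers one has
\[
(\psi a-\tilde\psi\tilde a)(\psi b-\tilde\psi\tilde b)=\psi\tilde\psi\,(a-\tilde a)(b-\tilde b)+(\psi-\tilde\psi)(\psi ab-\tilde\psi\tilde a\tilde b).
\]
We apply this with $a=f$ and $b=tg$, using \eqref{eq:psi}. In the first part we use $\psi\ed\theta=t^{k-1}\ed t$ and write the two times as $t$ and $\lambda t$. We obtain $Q_{\kappa_{\eps,\delta}}(U,V)=S_1+S_2$, where
\begin{align*}
S_1&=\int_0^1\lambda^{k-1}\int_0^1t^{2k}\,\kappa_{\eps,\delta}\big(\theta(t)-\theta(\lambda t)\big)\,f_\lambda(t)\,g_\lambda(t)\ed t\ed\lambda,\\
S_2&=\int_0^\infty\frac{U'V'}\psi\int_0^\infty\kappa_{\eps,\delta}(h)\big[2\psi(\theta)-\psi(\theta+h)-\psi(\theta-h)\big]\ed h\ed\theta,
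\end{align*}
and $f_\lambda(t)=f(t)-f(\lambda t)$, $g_\lambda(t)=g(t)-\lambda g(\lambda t)$. All integrals converge absolutely, since $\psi\in L^2$ and the kernel is integrable.

\emph{The term $S_1$.} Let
\[
\Delta=\theta(t)-\theta(\lambda t)=\frac{t^\nu(1-\lambda^\nu)}{(1-t^\nu)(1-\lambda^\nu t^\nu)},\qquad
\omega_\lambda(t)=t^{2k}\kappa_\eps(\Delta)=\Big(\frac{t^\nu}\Delta\Big)^{q-1}\,\Delta^{q-1}\kappa_\eps(\Delta).
\]
Both $(t^\nu/\Delta)^{q-1}$ and $\Delta^{q-1}\kappa_\eps(\Delta)$ are nonincreasing in $t$. Hence so is $\omega_\lambda$, and $\omega_\lambda\le(1-\lambda^\nu)^{1-q}$. We also have $|f_\lambda g_\lambda|\le C_j(1-\lambda)^2$. As $q<4$, dominated convergence gives
\[
\lim_{\delta\to0}\int_XS_1\ed\mu=\int_0^1\lambda^{k-1}\int_0^1\omega_\lambda(t)\,\la f_\lambda(t),g_\lambda(t)\ra\ed t\ed\lambda .
\]
Now $\p_tf_\lambda=L_jg_\lambda$ and $f_\lambda(0)=0$. Thus $f_\lambda=L_jZ$ with $Z(t)=\int_0^tg_\lambda$, and for every $s\in[0,1]$
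\[
\int_0^s\la f_\lambda,g_\lambda\ra\ed t=\frac12\la L_jZ(s),Z(s)\ra\le0 .
\]
The nonnegative, nonincreasing function $\omega_\lambda$ is a superposition of indicators of intervals $(0,s)$. The limit above is therefore nonpositive.

\emph{The term $S_2$.} The bracket is at most $C\psi(\theta)\min\{h^2/\theta^2,1\}$. For $h\le\theta/2$ this follows from Taylor's formula and \eqref{eq:psi}, and for $h>\theta/2$ from $\psi\ge0$. Furthermore
\begin{equation}\label{eq:Lambda}
\eps\int_0^\infty\kappa_\eps(h)\min\{h^2/\theta^2,1\}\ed h\le C\,\rate(\eps)^2\,\theta^{2-p}\log(e+\theta).
\end{equation}
For $m>2$ this follows from $\kappa\le h^{1-p}$ and $2<p<4$. For $m<2$ it follows from $\int h^2\kappa^\sharp<\infty$. For $m=2$ the left side is at most $C\eps^4\theta^{-2}\log(e+\theta/\eps)$, and $\log(e+\theta/\eps)\le\log(e/\eps)\log(e+\theta)$.

By \eqref{eq:psi} and the identity $\nu(p-1)-2k=\gamma$,
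\[
U'V'\,\theta^{2-p}\ed\theta=\nu^{-1}\,t^{-\gamma}(1-t^\nu)^p\,fg\ed t .
\]
The factor $(1-t^\nu)^p\log(e+\theta)$ is bounded, and $0\le fg\le C(u^{m+1}+t^2\p_tu\,\p_tv)$. Using $\gamma<1$ and \eqref{eq:first}, we conclude that
\[
\eps\int_XS_2\ed\mu\le C\,\rate(\eps)^2\int_0^1t^{-\gamma}\la f,g\ra\ed t\le C\,\rate(\eps)^2\,\Phi_0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
The constants do not depend on $L$. Rescaling time, which multiplies $L$ by a positive number, we may assume $T=1/10$. All times involved in \eqref{eq:reg} then lie in $J=[\frac1{10},\frac12]$.

\emph{Step 1: estimates in the variable $\theta$.} Apply \eqref{eq:J1} with the kernel $\kappa^\flat_{\eps,\delta}$, integrate over $X$, and let $\delta\to0$. By \eqref{eq:Pbound},
\[
R\int_0^\infty\big(|2-P(h)|+\tilde P(h)\big)\,\kappa_\eps(h/R)\ed h\le CR^q ,
\]
so \eqref{eq:finite} allows dominated convergence on the right side. Lemma~\ref{lem:kernel} with $s=\eps R$ and Proposition~\ref{prop:upper} yield
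\begin{equation}\label{eq:Rest}
\int_X\int_0^\infty U^{m+1}\min\{(\eps R)^4,(\eps R)^q\}\ed\theta\ed\mu\le C\,\rate(\eps)^2\,\Phi_0 .
\end{equation}
Next apply \eqref{eq:J2} with $\kappa^\sharp_{\eps,\delta}$. By monotone convergence, Lemma~\ref{lem:kernel}, Proposition~\ref{prop:upper} and \eqref{eq:Rest},
\begin{equation}\label{eq:West}
\eps\int_XQ_{\kappa^\sharp_\eps}(W,W)\ed\mu\le C\,\rate(\eps)^2\,\Phi_0 .
\end{equation}

\emph{Step 2: back to the variable $t$.} On $J$, the map $\theta$ is a smooth diffeomorphism, and $w(t)=A(t)W(\theta(t))$ for a smooth positive function $A$. Both depend only on $m$. Let
\begin{equation}\label{eq:Theta}
\Theta(s)=\frac{s^4}{1+s^2}\qquad(s\ge0).
\end{equation}
This function is increasing and convex, $\Theta(2s)\le16\,\Theta(s)$, and $\Theta(s)\le\min\{s^4,s^q\}$. On $J$ we have $|\p_tw|/w\le C(1+f/u)\le C(1+R)$. The second integrand in \eqref{eq:reg} therefore satisfies
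\[
w^2\,\Theta(\eps|\p_tw|/w)\le CU^{m+1}\big(\eps^4+\Theta(\eps R)\big).
\]
Its integral is bounded as required, by \eqref{eq:Rest}, \eqref{eq:first} and $\eps^4\le\rate(\eps)^2$.

Now let $t<\tilde t\le t+\eps$ be points of $J$, with images $\theta<\tilde\theta\le\theta+C_0\eps$. Then
\[
|\p_tw(\tilde t)-\p_tw(t)|\le C|W'(\tilde\theta)-W'(\theta)|+C\eps\big(|W(\theta)|+|W'(\theta)|\big)+C\int_\theta^{\tilde\theta}|W'| .
\]
Since $\kappa^\sharp_\eps\ge c$ on $(0,C_0\eps)$, the first term in \eqref{eq:reg} is at most
\[
C\eps\int_XQ_{\kappa^\sharp_\eps}(W,W)\ed\mu+C\eps^4\int_J\big(\|w\|^2+\|\p_tw\|^2\big)\ed t .
\]
By \eqref{eq:West} and \eqref{eq:first}, this proves \eqref{eq:reg} for $u^j$, with $\Phi_0$ in place of $\Phi(u_0)$.

\emph{Step 3: passage to the limit.} By Lemma~\ref{lem:approx}, $w^j\to w$ in $L^2((0,1)\times X)$. By \eqref{eq:first}, $\p_tw^j\rightharpoonup\p_tw$ weakly in $L^2(J\times X)$. The first term of \eqref{eq:reg} passes to the limit by convexity. The bound on this term also shows that
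\[
\int_T^{4T}\Big\|\p_tw^j(t)-\frac{w^j(t+\eps)-w^j(t)}\eps\Big\|^2\ed t\le C\,\eps^{-2}\rate(\eps)^2\,\Phi(u^j(0)),
\]
which tends to $0$ with $\eps$, uniformly in $j$. Hence $\p_tw^j\to\p_tw$ strongly in $L^2((T,4T)\times X)$. The second integrand is a continuous nonnegative function of $(w,\p_tw)$, so Fatou's lemma along a subsequence completes the proof.\qed

\section{Convergence at the optimal rate}\label{sec:conv}

From now on we use the graded times
\begin{equation}\label{eq:grid}
t_n=T\,(n/N)^5,\qquad 0\le n\le N .
\end{equation}
The grading only serves to resolve the initial layer caused by rough data; see Remark~\ref{rem:uniform}.

\subsection{A class of Runge--Kutta methods}
Consider a Runge--Kutta method with an invertible matrix $(a_{ij})$, weights $b_i>0$ and nodes $c_i=\sum_ja_{ij}\in[0,1]$. We assume that it has order at least two and is algebraically stable:
\begin{equation}\label{eq:RKass}
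\sum_ib_i=1,\qquad\sum_ib_ic_i=\frac12,\qquad(b_ia_{ij}+b_ja_{ji}-b_ib_j)_{ij}\ \text{ is positive semidefinite}.
\end{equation}
This class contains the Gauss, Radau IIA and Lobatto IIIC methods of order at least two \cite[Section IV.12]{HW96}, and in particular the implicit midpoint rule. A discrete solution consists of $u^0=u_0$ and stages $Y_i^n\in L^{m+1}(\mu)$, with $v_i^n=(Y_i^n)^{[m]}\in\Vs$, such that
\begin{equation}\label{eq:RK}
Y_i^n=u^n+\tau_n\sum_ja_{ij}Lv_j^n,\qquad\bar u^{n+1}=u^n+\tau_n\sum_ib_iLv_i^n,\qquad u^{n+1}\in\{\bar u^{n+1},\Pi\bar u^{n+1}\}.
\end{equation}
Thus the projection is optional. Since $(a_{ij})$ is invertible, $\bar u^{n+1}$ belongs to $L^{m+1}(\mu)$, and it has mass $M$. In this section the constants may depend on $m$ and on the coefficients of the method. We write $t_{n,i}=t_n+c_i\tau_n$ and $S(z)=z^{[\frac{m+1}2]}$.

\subsection{Consistency}
We do not insert the exact solution into \eqref{eq:RK}, since this would bring in $\p_t^2u$. We construct instead stages that satisfy the linear relations in \eqref{eq:RK} exactly, and that violate only the pointwise relation $v=Y^{[m]}$.

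Let $v^-,v^+\in\Vs$ be the time averages of $v$ over the first and second halves of $I_n$. Set
\[
\tilde v_i=\Big(\frac32-2c_i\Big)v^-+\Big(2c_i-\frac12\Big)v^+,\qquad\tilde Y_i=u(t_n)+\tau_n\sum_ja_{ij}L\tilde v_j .
\]
By \eqref{eq:abs}, $\frac{\tau_n}2Lv^-$ and $\frac{\tau_n}2Lv^+$ are the increments of $u$ over the two halves of $I_n$. By \eqref{eq:RKass}, $\sum_ib_i\tilde v_i=\frac12(v^-+v^+)$. Hence
\begin{equation}\label{eq:exact}
u(t_{n+1})=u(t_n)+\tau_n\sum_ib_iL\tilde v_i .
\end{equation}
Moreover, $\tilde Y_i$ is a fixed linear combination of the values of $u$ at the endpoints and the midpoint of $I_n$. At each $x$, both $\tilde Y_i$ and $\tilde v_i$ are thus obtained by applying to $u(\cdot,x)$ and $v(\cdot,x)$, respectively, a linear functional $\Lambda$ on $C(I_n)$ with
\begin{equation}\label{eq:Lam}
\|\Lambda\|\le C,\qquad\Lambda\ell=\ell(t_{n,i})\quad\text{for every affine function }\ell .
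\end{equation}
Let $\hat Y_i=\tilde v_i^{[1/m]}$, let $\ell_n$ be the affine interpolant of $w$ at the endpoints of $I_n$, and define
\[
\mathfrak d_n=\sum_i\Big(|S(\tilde Y_i)-w(t_{n,i})|^2+|S(\hat Y_i)-w(t_{n,i})|^2\Big)+\frac1{\tau_n}\int_{I_n}|w-\ell_n|^2\ed t .
\]

\begin{lemma}\label{lem:local}
For $n\ge1$ and almost every $x$,
\[
\mathfrak d_n\le C\iint_{t<\tilde t\text{ in }I_n}|\p_tw(\tilde t)-\p_tw(t)|^2\ed t\ed\tilde t+\frac C{\tau_n}\int_{I_n}\frac{\tau_n^4|\p_tw|^4}{w^2+\tau_n^2|\p_tw|^2}\ed t .
\]
\end{lemma}

\begin{proof}
For almost every $x$, the function $w(\cdot,x)$ belongs to $H^1(I_n)$. Both sides are homogeneous of degree two in $w$, so we may assume $\max_{I_n}w=1$. Let $o=1-\min_{I_n}w$ and $B=\max_{I_n}|w-\ell_n|+o^2$.

We claim that, for $\Lambda$ as in \eqref{eq:Lam} and $a\in\{\frac2{m+1},\frac{2m}{m+1}\}$,
\begin{equation}\label{eq:claim}
\big|(\Lambda w^a)^{[1/a]}-w(t_{n,i})\big|\le CB .
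\end{equation}
The left side is bounded by a constant, so it suffices to consider $o\le o_0$ for a small constant $o_0$. In that case $w^a=1+a(\ell_n-1)+O(B)$ uniformly on $I_n$. Hence
\[
\Lambda w^a=1+a\big(\ell_n(t_{n,i})-1\big)+O(B)=w(t_{n,i})^a+O(B).
\]
Since $B\le2o$, both $\Lambda w^a$ and $w(t_{n,i})^a$ lie in $[\frac12,2]$ if $o_0$ is small enough, and \eqref{eq:claim} follows. The two values of $a$ correspond to $S(\tilde Y_i)$ and $S(\hat Y_i)$. Therefore $\mathfrak d_n\le CB^2$.

It remains to bound $B^2$. The slope $\ell_n'$ is the mean of $\p_tw$ on $I_n$, so
\[
\max_{I_n}|w-\ell_n|^2\le\tau_n\int_{I_n}|\p_tw-\ell_n'|^2\ed t=\iint_{t<\tilde t\text{ in }I_n}|\p_tw(\tilde t)-\p_tw(t)|^2\ed t\ed\tilde t .
\]
Finally, $w\le1$ and Jensen's inequality for the function \eqref{eq:Theta} give
\[
\frac1{\tau_n}\int_{I_n}\frac{\tau_n^4|\p_tw|^4}{w^2+\tau_n^2|\p_tw|^2}\ed t\ge\frac1{\tau_n}\int_{I_n}\Theta(\tau_n|\p_tw|)\ed t\ge\Theta(o)\ge\frac{o^4}2 .\qedhere
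\]
\end{proof}

\begin{proposition}\label{prop:cons}
On the grid \eqref{eq:grid},
\[
\sum_{n=0}^{N-1}\tau_n\int_X\mathfrak d_n\ed\mu\le C\,T\,\Phi(u_0)\,\rate(1/N)^2 .
\]
\end{proposition}

\begin{proof}
Jensen's inequality and $\Phi(u(t))\le\Phi(u_0)$ give $\int_X\mathfrak d_n\ed\mu\le C\Phi(u_0)$ for every $n\ge0$. The indices $n<20$ thus contribute at most $CTN^{-5}\Phi(u_0)$.

For $j\ge1$ let $T_j=2^{-j}T$, and let $\mathcal N_j$ be the set of $n\ge20$ with $T_j\le t_n<2T_j$. For such $n$ we have $\tau_n\le10\,t_n/n$ and $n\ge2^{-j/5}N$. Hence
\[
\tau_n\le\delta_jT_j,\qquad\delta_j\coloneqq\min\{1,\,20\cdot2^{j/5}/N\},\qquad I_n\subset[T_j,3T_j].
\]
The fraction in \eqref{eq:reg} is increasing in $\eps$. So Lemma~\ref{lem:local}, and Theorem~\ref{thm:reg} applied at time $T_j$ with $\eps=\delta_jT_j$, give
\[
\sum_{n\in\mathcal N_j}\tau_n\int_X\mathfrak d_n\ed\mu\le C\,T_j\,\Phi(u_0)\,\rate(\delta_j)^2\le C\,2^{-j/5}\,T\,\Phi(u_0)\,\rate(1/N)^2 .
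\]
In the last step we used $\rate(\lambda\delta)\le\lambda^2\rate(\delta)$ for $\lambda\ge1$. Summing over $j$ concludes the proof.
\end{proof}

\subsection{Error estimates}

\begin{theorem}\label{thm:RK}
In either setting \textup{(C)} or \textup{(D)}, any solution of \eqref{eq:RK} on the grid \eqref{eq:grid} satisfies
\[
\max_{0\le n\le N}\|u^n-u(t_n)\|_{-1}^2+\sum_{n=0}^{N-1}\tau_n\sum_i\|S(Y_i^n)-w(t_{n,i})\|^2\le C\,T\,\Phi(u_0)\,\rate(1/N)^2 ,
\]
where $C$ depends only on $m$ and on the coefficients of the method.
\end{theorem}

\begin{proof}
Let $e^n=u^n-u(t_n)$, $\bar e^{n+1}=\bar u^{n+1}-u(t_{n+1})$, $E_i=Y_i^n-\tilde Y_i$ and $z_i=L(v_i^n-\tilde v_i)$. By \eqref{eq:RK} and \eqref{eq:exact},
\[
E_i=e^n+\tau_n\sum_ja_{ij}z_j,\qquad\bar e^{n+1}=e^n+\tau_n\sum_ib_iz_i .
\]
Expanding the square gives the usual identity
\[
\|\bar e^{n+1}\|_{-1}^2=\|e^n\|_{-1}^2+2\tau_n\sum_ib_i(z_i,E_i)_{-1}-\tau_n^2\sum_{i,j}(b_ia_{ij}+b_ja_{ji}-b_ib_j)(z_i,z_j)_{-1}.
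\]
The last sum is nonnegative by \eqref{eq:RKass}. Since $u(t_{n+1})\in\mathcal P_M$, Lemma~\ref{lem:proj} gives $\|e^{n+1}\|_{-1}\le\|\bar e^{n+1}\|_{-1}$. Using \eqref{eq:Hm1} we find
\begin{equation}\label{eq:stab}
\|e^{n+1}\|_{-1}^2+2\tau_n\sum_ib_i\la v_i^n-\tilde v_i,\,Y_i^n-\tilde Y_i\ra\le\|e^n\|_{-1}^2 .
\end{equation}

Let $\Psi(a)=|a|^{m+1}/(m+1)$ and $\mathcal D(a|b)=\Psi(a)-\Psi(b)-b^{[m]}(a-b)$. For all real $a$ and $b$,
\[
c\,|S(a)-S(b)|^2\le\mathcal D(a|b)\le C\,|S(a)-S(b)|^2 .
\]
Indeed, both quantities are homogeneous of degree $m+1$, and on the unit circle they vanish only at $a=b$, exactly to second order. By convexity, $v_i^n(Y_i^n-\tilde Y_i)\ge\Psi(Y_i^n)-\Psi(\tilde Y_i)$. Since $\tilde v_i=\hat Y_i^{[m]}$, we get pointwise
\[
(v_i^n-\tilde v_i)(Y_i^n-\tilde Y_i)\ge\mathcal D(Y_i^n|\hat Y_i)-\mathcal D(\tilde Y_i|\hat Y_i)\ge c\,|S(Y_i^n)-w(t_{n,i})|^2-C\,\mathfrak d_n .
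\]
Insert this in \eqref{eq:stab}, sum over $n$, and apply Proposition~\ref{prop:cons}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $m>1$, and let $u_0\in L^{m+1}(\mu)$ be nonnegative with positive mass, in either setting \textup{(C)} or \textup{(D)}. For any time steps, the scheme \eqref{eq:stages}--\eqref{eq:proj} has a unique solution. Every $u^n$ is nonnegative and has the same mass as $u_0$, and \eqref{eq:edi} holds. On the grid \eqref{eq:grid}, for all $T>0$ and $N\ge1$,
\[
\max_{0\le n\le N}\|u^n-u(t_n)\|_{-1}+\|w_N-w\|_{L^2(0,T;L^2(\mu))}\le C\sqrt{T\,\Phi(u_0)}\;\rate(1/N),
\]
where $\rate$ is given by \eqref{eq:rate} and $C$ depends only on $m$.
\end{theorem}

\begin{proof}
The structural properties are Propositions~\ref{prop:exist} and~\ref{prop:edi}. The scheme has the form \eqref{eq:RK} with
\[
(a_{ij})=\frac12\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad b_1=b_2=\frac12,\qquad c_1=0,\quad c_2=1 .
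\]
The matrix in \eqref{eq:RKass} equals $\frac14\big(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\big)$, so Theorem~\ref{thm:RK} applies. It bounds the first term. For the second one,
\[
\int_{I_n}\|w_N-w\|^2\ed t\le2\tau_n\sum_{i=1,2}\|S(Y_i^n)-w(t_{n,i})\|^2+2\int_{I_n}\|\ell_n-w\|^2\ed t ,
\]
and we conclude by Theorem~\ref{thm:RK} and Proposition~\ref{prop:cons}.
\end{proof}

In setting (C), testing with Lipschitz functions shows that the Wasserstein distance $W_1$ between $\pi u^n$ and $\rho(t_n)$ is at most $\mu(\Omega)^{1/2}\|u^n-u(t_n)\|_{-1}$. It therefore converges at the same rate.

\begin{remark}[Uniform steps]\label{rem:uniform}
Suppose that $u_0$ is the value at a time $t_*>0$ of a solution with finite initial energy. Theorem~\ref{thm:reg}, applied to that solution on finitely many intervals, gives Proposition~\ref{prop:cons} for uniform steps $\tau=T/N\le t_*$. The error is then $O(\rate(\tau/T))$, with a constant depending also on $T/t_*$ and on that initial energy.
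\end{remark}

\begin{remark}[The Wasserstein energy]\label{rem:wass}
In setting (D), the decay of $\E$ can be enforced on the output without losing accuracy in $\|\cdot\|_{-1}$. Let $\lambda_n=\min_{j\le n}\E(u^j)$, and let $\hat u^n$ be the $\|\cdot\|_{-1}$-projection of $u^n$ onto the convex set $\mathcal P_M\cap\{\E\le\lambda_n\}$. Then $\E(\hat u^n)=\lambda_n$ is nonincreasing in $n$. Let $j\le n$ attain the minimum. The flow \eqref{eq:abs} decreases $\E$ and is a contraction for $\|\cdot\|_{-1}$. The solution started from $u^j$ at time $t_j$ thus lies at time $t_n$ in that convex set, within distance $\|u^j-u(t_j)\|_{-1}$ of $u(t_n)$. It follows that $\|\hat u^n-u(t_n)\|_{-1}\le3\max_j\|u^j-u(t_j)\|_{-1}$. The values $\hat u^n$ are not fed back into the scheme.
\end{remark}

\section{Optimality of the rates}\label{sec:opt}

Take $\pi\equiv1$ and the Barenblatt solution
\[
u(t,x)=(1+t)^{-db}\Big(1-\frac{(m-1)b}{2m}\,\frac{|x|^2}{(1+t)^{2b}}\Big)_+^k,\qquad b=\frac1{d(m-1)+2},
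\]
in a domain $\Omega$ that contains its support up to time $T$. The next result concerns approximation only. It therefore applies to every method and to every choice of time steps.

\begin{proposition}\label{prop:lower}
Let $D\ge1$. There is $c>0$ with the following property. If $z\in L^2((0,T)\times\Omega)$ is a polynomial in $t$ of degree at most $D$ on each interval of a partition of $[0,T]$ into $N$ intervals, then
\[
\|w-z\|_{L^2((0,T)\times\Omega)}\ge c\,N^{-m/(m-1)} .
\]
If $D=1$, then $\|w-z\|_{L^2((0,T)\times\Omega)}\ge c\,\rate(1/N)$.
\end{proposition}

\begin{proof}
Constants may now depend on $m,d,T,D$. On the annulus swept by the front during $[0,T]$ we have
\[
w(t,x)=a(t,x)\,(t-s(x))_+^{k+1/2},
\]
where $a$ is smooth and positive and $s(x)$ is the arrival time. The image of the Lebesgue measure under $s$ has a density that is bounded below on $[0,T]$.

Let $I$ be an interval of the partition, of length $\tau$, and let $s(x)$ lie in its middle third. Then $w(\cdot,x)$ vanishes on the first third $I'$, and $\|w(\cdot,x)\|_{L^2(I)}^2\ge c\tau^{2k+2}$. By equivalence of norms on polynomials,
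\[
\|z(\cdot,x)\|_{L^2(I)}\le C\|z(\cdot,x)\|_{L^2(I')}\le C\|(w-z)(\cdot,x)\|_{L^2(I)} .
\]
Hence $\|(w-z)(\cdot,x)\|^2_{L^2(I)}\ge c\tau^{2k+2}$. Integrating over these $x$ and summing over the intervals gives $\|w-z\|^2\ge c\sum_n\tau_n^{2k+3}\ge cN^{-2k-2}$. This is the first claim, and also the second one when $m>2$.

Let now $m\le2$ and $D=1$. There is $\delta\in(0,T/4]$ such that $\p_t^2w\ge c\,(t-s(x))^{k-3/2}$ whenever $0<t-s(x)\le\delta$. Consider an interval $I=[t_*,t_*+\tau]\subset[\delta,T]$ on which $z$ is affine, with $\tau\le\delta/4$. If $\tau\le t_*-s(x)\le\delta/2$, second differences with step $\tau/3$ show that
\[
\|(w-z)(\cdot,x)\|_{L^2(I)}^2\ge c\,\tau^5\,(t_*-s(x))^{2k-3}.
\]
Therefore
\[
\|w-z\|^2_{L^2(I\times\Omega)}\ge c\,\tau^5\int_\tau^{\delta/2}\sigma^{2k-3}\ed\sigma\ge c\,\tau\,\rate(\tau/T)^2 .
\]
We may assume $N\ge4T/\delta$, since a partition can always be refined. Add to the partition the points $jT/N$ and $\delta$. There are now at most $2N$ intervals, each of length at most $T/N$. Those shorter than $T/(8N)$ have total length at most $T/4$, and so do those contained in $[0,\delta]$. The remaining ones have total length at least $T/2$. Summing the last inequality over them gives the claim.
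\end{proof}

\section{Conclusion and prospects}

For the porous medium equation, second order time stepping improves on backward Euler for every $m>1$, however singular the free boundary may be. It keeps its full order for $m<2$. For $m>2$ its order is $m/(m-1)$, and methods of higher formal order cannot improve on this. These rates are compatible with unconditional positivity, mass conservation and energy decay.

Our results have limits. They concern the error in time, and the error of the spatial discretization has to be added separately. The lower bounds apply to the space-time error in $w$, and the nodal $H^{-1}$ error alone could be smaller. For $m<2$ we do not know whether higher order methods reach the order $m/(m-1)$ for general solutions. Finally, the proof uses the homogeneity of the equation, so general nonlinearities and drifts of the form $\operatorname{div}(\rho\nabla V)$ require further ideas.

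\appendix
\section{Approximate solutions that are smooth in time}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $J_j=(I-L/j)^{-1}$. This operator is a self-adjoint contraction of $L^2(\mu)$ with $J_j1=1$, and it preserves nonnegativity by \eqref{eq:markov}. It is therefore also a contraction of $L^\infty(\mu)$. Set $L_j=LJ_j=j(J_j-I)$. Let $u_0^j$ be the truncation of $u_0$ between $1/j$ and $j$, multiplied by a constant so as to have mass $M$. Then $u_0^j\to u_0$ in $L^{m+1}(\mu)$.

The map $z\mapsto L_jz^m$ is smooth on the open set of those $z\in L^\infty(\mu)$ that are bounded below by a positive constant. The equation $\p_tu^j=L_j(u^j)^m$ with datum $u_0^j$ thus has a smooth local solution, which conserves mass. We write $v^j=(u^j)^m$.

Consider a linear equation $\p_tz=L_j(az)=jJ_j(az)-jaz$ with $a\ge0$ bounded and $z(0)\ge0$. Duhamel iteration and the positivity of $J_j$ give $z(t)\ge e^{-jt\sup a}z(0)$. We apply this to $u^j-\inf u_0^j$ and to $\sup u_0^j-u^j$, with $a$ a difference quotient of the $m$-th power. It follows that $u^j$ stays between these two bounds, and so it is global. The function $f=ku^j+t\p_tu^j$ solves $\p_tf=L_j(m(u^j)^{m-1}f)$ with $f(0)=ku_0^j$. This proves (1) and (2).

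For (3), let $\tilde v^j=J_jv^j=v^j+\frac1j\p_tu^j$. Then $\p_tu^j=L\tilde v^j$, and
\[
-\frac{\mathrm d}{\mathrm dt}\Phi(u^j)=\A(\tilde v^j)+\frac1j\|\p_tu^j\|^2 .
\]
Hence $u^j$ is bounded in $L^\infty(0,T;L^2(\mu))$, and $\tilde v^j-v^j\to0$ in $L^2((0,T)\times X)$. From $\frac12\frac{\mathrm d}{\mathrm dt}\|u^j-u\|_{-1}^2=-\la\tilde v^j-v,u^j-u\ra$ we deduce
\[
\int_0^T\la v^j-v,u^j-u\ra\ed t\le\frac12\|u_0^j-u_0\|_{-1}^2+\int_0^T\|\tilde v^j-v^j\|\,\|u^j-u\|\ed t\longrightarrow0 .
\]
Since $(a^m-b^m)(a-b)\ge|a-b|^{m+1}$ for $a,b\ge0$, the proof is complete.
\end{proof}

\end{document}
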